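\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\re}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hG}{\widehat G}
\newcommand{\tG}{\widetilde G}
\newcommand{\hW}{\widehat W}
\newcommand{\hs}{\hat s}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\lnorm}[1]{[\![#1]\!]}

\begin{document}

\title{The epidemic curve on a given network:\\ a sharp spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a randomly mixing population, a large epidemic started by one case follows a deterministic curve, up to a random shift in time. The curve is determined by a backward branching process. We ask when this remains true on a fixed, non-random contact network. For regular, locally branching networks, of bounded or unbounded degree, we show that it holds whenever an explicit function of the second eigenvalue exceeds the product of the Malthusian parameter and the mean age at child bearing. The initial infectives may form any set of size $o(N)$. The condition is met by all Ramanujan graphs. We also identify the time shift, and we show by examples with a single initial case that the threshold is sharp. In particular, the epidemic curve on a sequence of bounded degree expanders is not determined by their local limit.
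\end{abstract}

\noindent{\bf Keywords.} Epidemics, Kermack--McKendrick equation, expanders, Ramanujan graphs, first passage percolation, branching processes

\medskip\noindent
{\bf Maths Reviews Classification.} 92D30, 60K35, 60J85, 05C48

\section{Introduction}

In the model of Kermack \& McKendrick~(1927), the proportion $s(t)$ of the population that is susceptible at time $t$ satisfies
\begin{equation}\label{KM}
 -\log s(t)=\int_0^\infty \beta(v)\{1-s(t-v)\}\,dv,
\end{equation}
where $\beta(v)$ is the infectivity at infection age $v$. In the supercritical case, the non-constant, non-increasing solution is unique up to translation (Diekmann~1977). Barbour \& Reinert~(2013) showed how this solution emerges from a stochastic epidemic started by a single case among $N$ homogeneously mixing individuals. If $S_N(t)$ is the number of susceptibles, then, on the event that the outbreak is large,
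\begin{equation}\label{BR}
 \sup_u\bigl|N^{-1}S_N(\la^{-1}\{\log N-\log W+u\})-\hs(u)\bigr|\to0
\end{equation}
in probability, where $\hs(u)=\ex\exp\{-\hW e^u\}$. Here $\la$ is the Malthusian parameter, and $W$ and $\hW$ are the limit random variables of a forward and a backward branching process. They obtained the same description for multitype populations and for the configuration model of Volz~(2008). Unbounded degrees were treated by Bhamidi, van der Hofstad \& Komj\'athy~(2014) and by Janson, Luczak \& Windridge~(2014).

Barbour and Reinert explain \eqref{BR} as a consequence of the locally branching structure of their models. All of these proofs, however, use something more: contacts are assigned by random labelling or by random matching. A network that is given in advance supplies no such randomness. It is therefore natural to ask on which networks the curve $\hs$ is still the right one.

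For the final size, there is a satisfactory answer when the infectious period is fixed. It is then a question about percolation, and any amount of expansion makes the size of the giant component a function of the local structure; see Alon, Benjamini \& Stacey~(2004), Krivelevich, Lubetzky \& Sudakov~(2020) and Alimohammadi, Borgs \& Saberi~(2023). The time course is known to be local if a positive proportion of the population, chosen at random, is infected at the start (Alimohammadi, Borgs, van der Hofstad \& Saberi; Milewska, van der Hofstad \& Zwart~2025). In that case only boundedly many generations matter, whereas a single case needs of order $\log N$ generations to cause a visible outbreak. For a single source, the closest work is that of Dey \& Kim~(2026) on first passage percolation. They obtain the mean field limits for passage times, and also for hopcounts and geodesics, on symmetric stochastic kernels that have a spectral gap and spread over order $N$ vertices in a bounded number of steps. This forces the degrees to grow as a power of $N$.

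In this paper, we find the spectral threshold for the validity of the curve on regular networks. Suppose that the network is either a $d$-regular graph with few short cycles, or a symmetric stochastic matrix whose largest entry tends to zero, however slowly; in the latter case put $d=\infty$. Let its normalized second eigenvalue be at most $\rho$, and define
\begin{equation}\label{hdef}
 h_d(\rho):=\frac{\sqrt{1-\rho^2}}{1-2/d}\,\log\frac{1+\sqrt{1-\rho^2}}{1-\sqrt{1-\rho^2}} .
\end{equation}
Let $m_*/\la$ be the mean age at child bearing in the branching processes. Theorem~\ref{main} shows that, if
\begin{equation}\label{crit}
 h_d(\rho)>m_*,
\end{equation}
then a large outbreak started by any $o(N)$ individuals follows a translate of $\hs(\la t)$, uniformly in time. Condition \eqref{crit} holds on all Ramanujan graphs, for every infection mechanism that we consider. For the Markovian SIR model, it holds for all supercritical parameter values if $\rho\le3/4$. Theorem~\ref{shift} recovers \eqref{BR} in full, time shift included, once the girth or the logarithm of the degree is of larger order than $\log\log N$.

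Theorem~\ref{sharp} is the converse. If $h_d(\rho)<m_*$, there are locally branching networks with second eigenvalue at most $\rho$ on which an epidemic started by one case stays away from every translate of the curve, with probability bounded below. We prove this for every $\rho$ when $d=\infty$, and for an infinite family of pairs $(d,\rho)$ with $d$ finite. Thus a locally branching structure is not enough, even together with a spectral gap.

The form of \eqref{crit} can be explained as follows. During one generation of a typical chain of infection, the number of cases is multiplied by $e^{m_*}$. The chain itself performs a random walk on the network, and the effective size of the region that the walk can occupy is multiplied in each step by at least $e^{h_d(\rho)}$. Indeed, $h_\infty(\rho)$ is the sharp lower bound for the entropy of a symmetric random walk on a group with spectral radius $\rho$, found by Gou\"ezel, Math\'eus \& Maucourant~(2015). Under \eqref{crit}, any local concentration of cases is therefore diluted, and the epidemic enters its visible phase thinly and evenly spread. If the inequality is reversed, cases can be produced faster than they disperse. The epidemic may then advance behind a saturated front, and grow at a rate smaller than $\la$.

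We do not try to connect forward and backward processes of size $\sqrt N$. Instead, we restart the epidemic when a small positive proportion has been infected, and make no assumption about the location of those cases. From then on, the epidemic is described by the message passing equations of Karrer \& Newman~(2010). The central step is to show that, under \eqref{crit}, every approximate solution of these equations that starts from zero and becomes appreciable is close to a translate of one spatially constant solution. Keliger~(2022) has a result in a similar spirit for deterministic SIS dynamics. A separate argument shows that the stochastic epidemic cannot stall. This programme is carried out in Section~\ref{basic}. The time shift and the converse are in Section~\ref{refine}. We do not treat networks with unequal degrees, or equality in \eqref{crit}.

\section{The network model}\label{basic}

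\subsection{The branching processes}

The population is $[N]:=\{1,\dots,N\}$, and the network is a symmetric stochastic matrix $P=P_N$ with second largest eigenvalue $\rho_N$ and largest entry $P^*$. Each individual $u$ carries an independent copy $\xi_u$ of a point process $\xi$ on $(0,\infty)$, whose points are the infection ages at which $u$ makes contacts. Write $\nu:=\xi(0,\infty)$, $\mu:=\ex\nu$ and $G(dt):=\mu^{-1}\ex\xi(dt)$. We consider two cases.
\begin{itemize}
\item In the \emph{diffuse} case, the recipients of the contacts of $u$ are chosen independently from $P(u,\cdot)$, and we put $d:=\infty$.
\item In the \emph{sparse} case, $dP$ is the adjacency matrix of a simple $d$-regular graph, with $d\ge3$ fixed. Then $\nu\le d$, and the recipients are chosen at random without replacement from the neighbours of $u$.
\end{itemize}
The \emph{history} of $u$ consists of $\xi_u$ and the recipients. A contact infects its recipient if the latter is susceptible. The single type model of Barbour \& Reinert~(2013) is the diffuse case with $P\equiv1/N$. The sparse case includes epidemics with arbitrary latent and infectious periods, the points of $\xi_u$ being the first contacts with each neighbour.

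A non-random set of $o(N)$ individuals is infected at time $0$. We let $B_N(t)$ be the number infected by time $t$, with $B_N(t)=0$ for $t<0$, and set
\[
 S_N(t):=N-B_N(t),\qquad \tau_N(k):=\inf\{t\colon B_N(t)\ge k\}.
\]
Put $R:=\mu(1-1/d)$ and $\hG(s):=\int e^{-st}G(dt)$, and define $\la$ and $m_*$ by
\[
 R\hG(\la)=1,\qquad m_*:=R\la\int_0^\infty te^{-\la t}\,G(dt).
\]
Norms $\|\cdot\|_p$ and inner products on $[N]$ refer to the uniform probability measure. Constants $c,C>0$ may change from line to line, and never depend on $N$.

\medskip\noindent{\bf Assumptions}
\begin{enumerate}
\item We have $R>1$ and $\ex\nu^2<\infty$, and $G$ has a non-zero absolutely continuous component.
\item The network is locally branching: in the diffuse case $P^*\to0$, and in the sparse case the number of cycles of each fixed length is $o(N)$.
\item We have $\sup_N\rho_N<1$. There are $\rho\in(0,1)$ and $C_0$ such that $h_d(\rho)>m_*$ and
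\begin{equation}\label{A3}
 \langle f,Pf\rangle\le\rho\|f\|_2^2+C_0\|f\|_1^2\qquad\text{for all }f\ge0\text{ and all }N.
\end{equation}
\end{enumerate}

\noindent{\bf Remark.}
Inequality \eqref{A3} holds with $C_0=1$ if $\rho_N\le\rho$, but it is weaker, since it only restricts functions that live on small sets. For instance, it holds for every $\rho>0$ under the condition $\max_uP^{2k}(u,u)\le C/N$ of Dey \& Kim~(2026), because $z\le\rho+\rho^{-2k}z^{2k}$ on $[-1,1]$. Bipartite networks are allowed.

Let $\tG(dt):=Re^{-\la t}G(dt)$. The relative entropy of $\tG$ with respect to $G$ is $\log R-m_*$, so that $m_*<\log R\le\log(d-1)$. On the other hand, $h_d(2\sqrt{d-1}/d)=\log(d-1)$. Ramanujan graphs of fixed degree therefore satisfy Assumption~3, and they satisfy Assumption~2 by a theorem of Ab\'ert, Glasner \& Vir\'ag~(2016). In the Markovian SIR model, $G$ is exponential, and $m_*=1-1/R<1<h_d(3/4)$.

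\medskip
We use two standard facts about $\tG$. First, let $U:=\sum_{n\ge0}R^nG^{*n}$. Then $e^{-\la t}U(dt)$ is the renewal measure of $\tG$, and Blackwell's theorem gives, for any $\delta>0$,
\begin{equation}\label{renewal}
 U[0,t]\le Ce^{\la t},\qquad \liminf_{t\to\infty}e^{-\la t}U(t-\delta,t]>0 .
\end{equation}
Secondly, because $\tG$ has an absolutely continuous component,
\begin{equation}\label{TV}
 \lim_{k\to\infty}\|\tG^{*(k+j)}(\cdot+t)-\tG^{*k}\|_{TV}=0\qquad\text{for each }j\ge0,\ t\in\re.
\end{equation}
See Thorisson~(2000), Chapter~3, for $j=0$; the general case follows by dominated convergence.

The \emph{forward} process from an individual $u$ starts with one particle at $u$. A particle at $v$ receives an independent copy of the history of $v$, and each contact produces a child at the recipient. In the sparse case, a contact directed to the position of the particle's own parent is discarded. The law of the number $B'(t)$ of particles born by time $t$ does not depend on $N$. By Nerman~(1981), $e^{-\la t}B'(t)\to W$ a.s., and $\{W>0\}$ is a.s.\ the event of survival. Take the particles in order of birth, and call a particle a \emph{ghost} if its parent is a ghost, or if an earlier particle that is not a ghost has the same position. The remaining particles form the epidemic started by $u$, as in Ball \& Donnelly~(1995).

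Let $(V_n)$ be the Markov chain with matrix $P$ in the diffuse case, and the non-backtracking random walk in the sparse case. Its $n$-step matrices $P_n$ are symmetric and stochastic, with $P_0=I$, $P_1=P$ and
\begin{equation}\label{rec}
 PP_n=(1-1/d)P_{n+1}+(1/d)P_{n-1},\qquad n\ge1.
\end{equation}
For a particle at $u$, the mean number of descendants $n$ generations later that are at $v$, and are born after a delay in $ds$, is at most $\mu R^{n-1}P_n(u,v)G^{*n}(ds)$. There is equality for the initial particle.

In the \emph{backward} process, the root has ${\rm Bi}(d,\mu/d)$ children, and every other particle has ${\rm Bi}(d-1,\mu/d)$; both laws are ${\rm Po}(\mu)$ if $d=\infty$. The ages at which children are born are independent, with law $G$. Write $t_y$ and $|y|$ for the birth time and generation of a particle $y$. Since $R\hG(2\la)<1$, the martingale $(R/\mu)\sum_{|y|=n}e^{-\la t_y}$, $n\ge1$, is bounded in $L^2$. Its limit $\hW$ has mean $1$, and is a.s.\ positive on survival. The epidemic curve is
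\[
 \hs(u):=\ex\exp\{-\hW e^u\}.
\]
It is continuous and strictly decreasing, and $1-\hs(\infty)$ is the survival probability of the backward process. Also $1-\hs(u)\le e^u$, and $1-\hs(u)\sim e^u$ as $u\to-\infty$. In the diffuse case, $\hs(\la t)$ solves \eqref{KM} with $\mu G(dv)$ in place of $\beta(v)\,dv$.

Assumptions 1--3 are in force up to the end of Section~\ref{timeshift}.

\subsection{The dispersal of small sets}

Let $E:=\{(u,v)\colon P(u,v)>0\}$, with the probability measure $\pi(u,v):=P(u,v)/N$. Norms of functions on $E$ refer to $\pi$. Taking $V_0$ uniform, define the Markov operator
\[
 Qf(u,v):=\ex\{f(V_0,V_1)\mid V_1=u,\ V_2=v\},
\]
which preserves $\pi$. We also write $\bar f(u):=\sum_wP(w,u)f(w,u)$. The threshold enters only through the following lemma. It is essential here to work in $L^p$ with $p$ close to~$1$.

\begin{lemma}\label{Lp}
There are $p\in(1,2)$ and $r\in(0,1)$, with $\theta:=Rr\hG(\la/p)<1$, such that, for all $n\ge1$ and all $f\ge0$ on $[N]$ and on $E$ respectively,
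\[
 \|P_nf\|_p\le C\{r^n\|Pf\|_p+\|f\|_1\},\qquad
 \|Q^nf\|_p\le C\{r^n\|f\|_p+\|f\|_1\}.
\]
\end{lemma}

\begin{proof}
Write $\rho=1/\cosh\kappa$ with $\kappa>0$, so that $(1-2/d)h_d(\rho)=2\kappa\tanh\kappa$. For $p\in(1,2)$, put $\chi:=2/p-1$. Since $\sinh(\chi w)/\sinh w$ decreases in $w>0$, $\cosh\chi w$ is a concave function of $\cosh w$. Its tangent at $w=\kappa$ gives
\[
 \cosh\chi w\le c_1\cosh w+c_2\qquad\text{for all }w,
\]
with equality at $\kappa$. Here $c_1\in(0,1)$, and taking $w=0$ shows that $c_2>0$. With $e^w=(y/x)^{p/2}$, the inequality becomes
\[
 \tfrac12(x^{p-1}y+xy^{p-1})\le\tfrac12c_1(x^p+y^p)+c_2(xy)^{p/2},\qquad x,y\ge0.
\]
Take $x=F(u)$ and $y=F(v)$, where $F\ge0$, and average over $\pi$. Applying \eqref{A3} to $F^{p/2}$, and noting that $\|F^{p/2}\|_1^2\le\|F\|_1^p$, we obtain
\begin{equation}\label{numrange}
 \langle F^{p-1},PF\rangle\le\rho(p)\|F\|_p^p+C\|F\|_1^p,\qquad
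 \rho(p):=c_1+c_2\rho=\frac{\cosh\chi\kappa}{\cosh\kappa}.
\end{equation}

Let $\phi(r):=(1-1/d)r+1/(dr)$. Fix $h$ with $m_*<h<h_d(\rho)$, and set $r:=1-h(p-1)$. As $p\downarrow1$, with errors $o(p-1)$,
\begin{gather*}
 \rho(p)\approx1-(1-2/d)h_d(\rho)(p-1),\qquad \phi(r)\approx1-(1-2/d)h(p-1),\\
 \theta\approx1-(h-m_*)(p-1).
\end{gather*}
We can thus fix $p$ so that $\phi(r)>\rho(p)$, $\theta<1$ and $\upsilon:=1/\{(d-1)r^2\}<1$.

Given $n\ge1$, put $w_i:=r^{-i}(1-\upsilon^{n+1-i})$ for $0\le i\le n$, and $w_{n+1}:=0$. Then
\[
 (1-1/d)w_{i-1}+w_{i+1}/d=\phi(r)w_i,\qquad1\le i\le n.
\]
By \eqref{rec}, the function $F:=\sum_{i=1}^nw_iP_if$ therefore satisfies $\phi(r)F\le PF+Pf$. Taking the inner product with $F^{p-1}$ and using \eqref{numrange} gives
\[
 \{\phi(r)-\rho(p)\}\|F\|_p^p\le C\|F\|_1^p+\|F\|_p^{p-1}\|Pf\|_p ,
\]
whence $\|F\|_p\le C\{\|Pf\|_p+\|F\|_1\}$. Since $F\ge(1-\upsilon)r^{-n}P_nf$ and $\|F\|_1\le Cr^{-n}\|f\|_1$, the first bound follows. The second follows from the first, because $Q^nf(u,v)\le CP_{n-1}\bar f(u)$, $\|\bar f\|_p\le\|f\|_p$ and $\|\bar f\|_1=\|f\|_1$.
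\end{proof}

\begin{corollary}\label{escape}
There is $c_e>0$ with the following property. For each $n$ there is $\e(n)>0$ such that, if $A\subset[N]$ and $|A|\le\e(n)N$, then
\[
 \sum_{u\in A}\pr[V_1,\dots,V_n\notin A\mid V_0=u]\ge c_e|A| .
\]
\end{corollary}

\begin{proof}
Take $V_0$ uniform, so that $(V_i)$ is stationary, and let $\e:=|A|/N$. By H\"older's inequality and Lemma~\ref{Lp}, $\pr[V_0\in A,V_i\in A]\le C\e(r^i+\e^{1-1/p})$. Choose $n_1$ with $C\sum_{i>n_1}r^i\le1/4$. If $\e$ is small enough, then with probability at least $\e/2$ the walk starts in $A$ and avoids $A$ during $(n_1,n_1+n]$. Decomposing by the last visit to $A$ in $[0,n_1]$ proves the claim, with $c_e=1/\{2(n_1+1)\}$.
\end{proof}

The spectral gap itself is needed only in a weak form.

\begin{lemma}\label{mix}
For any $f$ on $E$, $\ \|m^{-1}\sum_{j=0}^{m-1}Q^jf-\pi(f)\|_p\le Cm^{1/p-1}\|f\|_p$.
\end{lemma}

\begin{proof}
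For $g$ on $E$, let $\mathcal D:=\langle g,g-Qg\rangle=\frac12\ex\{g(V_0,V_1)-g(V_1,V_2)\}^2$. Choose $u$ uniformly, and then $w,v$ independently from $P(u,\cdot)$. We claim that $\ex\{g(w,u)-g(u,v)\}^2\le C\mathcal D$. Only the terms with $w=v$ in the sparse case are absent from $\mathcal D$. They are bounded by passing along $(v,u),(u,v'),(v'',u),(u,v)$, where $v,v',v''$ are distinct neighbours of $u$.

By conditional independence, it follows that $\ex\{g(w,u)-\bar g(u)\}^2$ and $\ex\{\bar g(u)-g(u,v)\}^2$ are at most $C\mathcal D$. Hence so is $\ex\{\bar g(u)-\bar g(v)\}^2$. The spectral gap gives $\var\bar g\le C\mathcal D$, and so $\var g\le C\mathcal D$. For $g=m^{-1}\sum_{j<m}Q^jf$ we have $\mathcal D\le2\|f\|_2^2/m$. This proves the bound with $2$ in place of $p$. It is trivial with $1$ in place of $p$, and the Riesz--Thorin theorem completes the proof.
\end{proof}

\subsection{The deterministic equations}

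Let $x(t;u,v)$ be a function on $\re\times E$ with values in $[0,1]$, and let $G*x$ denote convolution in time. Define
\[
 \cT x(t;u,v):=\begin{cases}
 1-\prod_{w\sim u,\,w\ne v}\{1-(\mu/d)\,G*x(t;w,u)\},&\text{sparse case};\\[2pt]
 1-\exp\{-\mu\sum_wP(w,u)\,G*x(t;w,u)\},&\text{diffuse case}.
 \end{cases}
\]
Define $\cT_0x(t;u)$ in the same way, without the restriction $w\ne v$. The linearization of $\cT$ is $\cL x:=RQ(G*x)$. The map $\cT$ is monotone, and
\begin{equation}\label{Tprops}
 0\le\cL x-\cT x\le(\cL x)^p,\qquad(\cT x-\cT x')_+\le\cL(x-x')_+ .
\end{equation}
Similarly, $\|\cT_0x(t)-\cT_0x'(t)\|_1\le\mu\sup_{s\le t}\|x(s)-x'(s)\|_1$.

Write $\hW=\sum_{|y|=1}e^{-\la t_y}\hW_y$, where the $\hW_y$ are independent copies of a variable $\hW'$ with mean $R/\mu$. Put $x_*(t):=1-\ex\exp\{-\hW'e^{\la t}\}$, regarded as constant on $E$. Conditioning on the first generation, and using $\ex(\hW')^2<\infty$, we have
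\begin{equation}\label{xstar}
 \cT x_*=x_*,\qquad\cT_0x_*(t)=1-\hs(\la t),\qquad|x_*(t)-(R/\mu)e^{\la t}|\le Ce^{p\la t}.
\end{equation}
Moreover, $x_*(\infty)=\lim_n\cT^n1$, since both sides are the probability that a particle other than the root has infinitely many descendants.

We call $x$ a \emph{$\zeta$-solution} if it is non-decreasing in $t$, vanishes for all sufficiently negative $t$, and satisfies $\sup_t\|x(t)-\cT x(t)\|_1\le\zeta$. The next lemma shows that such a function grows at the full Malthusian rate, however its mass is arranged.

\begin{lemma}\label{lower}
There are $c_0>0$ and $t_1$ such that, for every $\zeta$-solution $x$, all $s\in\re$ and all $t\ge t_1$,
\[
 \|x(s+t)\|_1\ge c_0\min\{1,\,e^{\la t}\|x(s)\|_1\}-C\zeta e^{\la t}.
\]
\end{lemma}

\begin{proof}
Let $0\le f\le x(s)$, and put $\e:=\|f\|_1$. Fix $\delta>0$ with $RG(\delta)\le1/2$, and let $\eta\in(0,1)$. Let $w$ be the solution of
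\[
 w=\eta f\,1_{[0,\delta)}+1_{[\delta,\infty)}\cT w
\]
obtained by iteration from $0$. By \eqref{Tprops}, $D(t):=\|(w(t)-x(s+t))_+\|_1$ satisfies $D\le\zeta+RG*D$, and it vanishes for $t<\delta$. Hence $D(t)\le C\zeta e^{\la t}$.

Both $w(t)$ and $\cL w(t)$ are at most $z(t):=\eta\sum_nR^nG^{*n}(t)Q^nf$. Choose $\la'\in(0,\la)$ with $Rr\hG(\la'/p)<1$. Since $G^{*n}(t)\le e^{\la't/p}\hG(\la'/p)^n$ and $\|f\|_p^p\le\e$, Lemma~\ref{Lp} and \eqref{renewal} give
\[
 \|z(t)\|_p^p\le C\eta^p\{\e e^{\la't}+(\e e^{\la t})^p\}.
\]
By \eqref{Tprops}, the function $J(t):=\|w(t)\|_1$ satisfies
\[
 J\ge\tfrac12\eta\e1_{[0,\delta)}-\|z(\cdot)\|_p^p+RG*J\qquad\text{on }[0,\infty).
\]
Iterating this inequality and using \eqref{renewal}, we find that, for $t\ge t_1$,
\[
 J(t)\ge\e e^{\la t}\bigl(c\eta-C\eta^p\{1+(\e e^{\la t})^{p-1}\}\bigr).
\]
Fix $\eta$ so that $c_0:=c\eta-2C\eta^p>0$. Given $t$, take $f$ to be the multiple of $x(s)$ for which $\e=\min\{e^{-\la t},\|x(s)\|_1\}$.
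\end{proof}

\begin{lemma}\label{rigid}
For any $\alpha,\eta>0$, there is $\zeta>0$, not depending on $N$, such that every $\zeta$-solution with $\sup_t\|x(t)\|_1\ge\alpha$ satisfies
\[
 \sup_t\|x(t)-x_*(t-t_0)\|_1\le\eta\qquad\text{for some }t_0\in\re.
\]
\end{lemma}

\begin{proof}
Take any sequence of such $\zeta$-solutions, possibly on different networks, with $\zeta\to0$. It suffices to show that, after translation, $\sup_t\|x(t)-x_*(t)\|_1\to0$ along a subsequence. Let $\alpha':=\frac12\min\{\alpha,c_0\}$, and translate each $x$ so that $\|x(-1)\|_1\le\alpha'\le\|x(1)\|_1$. By Helly's theorem, we may suppose that $\|x(t)\|_1$ converges for every $t$.

Write $\lnorm{\cdot}_p$ and $\lnorm{\cdot}_1$ for the upper limits of the norms along the sequence. All the functions below are bounded uniformly along the sequence. Thus Fatou's lemma lets us take upper limits inside integrals over time, and errors that vanish in $L^1$ also vanish in $L^p$. In particular, $\lnorm{x(t)-\cT^nx(t)}_p=0$ for each $n$. Lemma~\ref{lower}, with $s+t=-1$, shows that
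\[
 \lnorm{x(t)}_1\le Ce^{\la t},\qquad\text{and so}\qquad\lnorm{x(t)}_p\le Ce^{\la t/p},\qquad t\in\re.
\]
The second bound improves itself. Since $\cT^nx\le\cL^nx$, Lemma~\ref{Lp} gives
\begin{align*}
 \lnorm{x(t)}_p&\le CR^n\int\{r^ne^{\la(t-s)/p}+e^{\la(t-s)}\}\,G^{*n}(ds)
 =C\{\theta^ne^{\la t/p}+e^{\la t}\},
\end{align*}
and letting $n\to\infty$ yields
\begin{equation}\label{pbound}
 \lnorm{x(t)}_p\le Ce^{\la t}.
\end{equation}

It now follows from \eqref{Tprops} that $\lnorm{\cL x(t)-x(t)}_1\le Ce^{p\la t}$. Each application of $\cL$ multiplies such a bound by $R\hG(p\la)<1$. Summing, we obtain
\begin{equation}\label{linear}
 \lnorm{\cL^nx(t)-x(t)}_1\le Ce^{p\la t}\qquad\text{uniformly in }n.
\end{equation}
With $y(t):=e^{-\la t}x(t)$, we have $\cL^nx(t)=e^{\la t}\int Q^ny(t-s)\,\tG^{*n}(ds)$. By \eqref{TV} and \eqref{pbound}, for fixed $t$ and $m$, the average of these integrals over $k\le n<k+m$ differs in $\lnorm{\cdot}_1$ from
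\[
 \int\frac1m\sum_{j=0}^{m-1}Q^{k+j}y(-s)\,\tG^{*k}(ds)
\]
by an amount that vanishes as $k\to\infty$. By Lemma~\ref{mix} and \eqref{pbound}, this last function is within $Cm^{1/p-1}$ of the constant
\[
 b_k:=\int\lim\|y(-s)\|_1\,\tG^{*k}(ds)\le C .
\]
Let $b$ be a limit point of $(b_k)$; it does not depend on $t$ or $m$. Letting $k\to\infty$ along a subsequence in \eqref{linear}, and then $m\to\infty$, we find that $\lnorm{x(t)-be^{\la t}}_1\le Ce^{p\la t}$ for all $t$.

Define $t_0\in(-\infty,\infty]$ by $b=(R/\mu)e^{-\la t_0}$, and put $D(t):=\lnorm{x(t)-x_*(t-t_0)}_1$. By \eqref{xstar}, $D(t)\le Ce^{p\la t}$. By \eqref{Tprops}, for every $n$,
\[
 D(t)\le R^n\,G^{*n}*D(t)\le C\{R\hG(p\la)\}^ne^{p\la t}.
\]
Thus $D\equiv0$, and $t_0$ is finite because $\|x(1)\|_1\ge\alpha'$. The convergence is uniform on each half-line $(-\infty,T]$, by monotonicity and the continuity of $x_*$. For $t\ge T$, we have $x(T)\le x(t)\le\cT^n1+|x(t)-\cT^nx(t)|$, and the last term tends to zero in $L^1$ uniformly in $t$. Since $x_*(\infty)=\lim_n\cT^n1$, the convergence is uniform on $\re$.
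\end{proof}

\subsection{Approximating the epidemic over bounded intervals}

Let $X_{uv}\le\infty$ be the age at which $u$ first contacts $v$. The infection time of $v$ is the least sum of the $X$'s along a self-avoiding path from an initial infective to $v$. The law of $X_{uv}$ on $(0,\infty)$ is at most $\mu P(u,v)G$. There is equality in the sparse case, and a deficit of total mass $O(P(u,v)^2)$ in the diffuse case. Also,
\begin{equation}\label{pair}
 \pr[X_{uv}<\infty,\,X_{uw}<\infty]\le CP(u,v)P(u,w),\qquad v\ne w .
\end{equation}
This yields the following \emph{counting bound}. Take a fixed connected pattern of directed edges, at most two of which leave any vertex, and prescribe the position of one vertex. Then the expected number of copies of the pattern among the contacts is $O(1)$. In the diffuse case it is $O(P^*)$, unless the pattern is a tree. To see this, sum over positions along a spanning tree, using the fact that $P$ is doubly stochastic.

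Now fix a set $A\subset[N]$ and times $Y_u\in[0,\infty]$, $u\notin A$. Consider the epidemic in which $A$ takes no part, and each $u\notin A$ is contacted from outside at time $Y_u$. Let $B^{A,Y}(t)$ be the number infected by time $t$. Call $u$ \emph{exceptional} if $u\in A$ or $Y_u<\infty$.

\begin{lemma}\label{LLN}
If at most $\zeta N$ individuals are exceptional, there is a $\zeta$-solution $x=x^{A,Y}$, vanishing for $t<0$, such that, for any $L,\eta>0$,
\[
 \pr\bigl[\,\bigl|N^{-1}B^{A,Y}(t)-\|\cT_0x(t)\|_1\bigr|>\zeta+\eta\bigr]\to0,
\]
uniformly in $A$, $Y$ and $t\le L$. Furthermore, for the original epidemic,
\begin{equation}\label{final}
 \pr[N^{-1}B_N(\infty)>1-\hs(\infty)+\eta]\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We give positions to the particles of the backward process. In the sparse case, a particle at $u$ has a child at each neighbour of $u$, other than the position of its parent, independently with probability $\mu/d$. In the diffuse case, its numbers of children at the sites $w$ are independent, with laws ${\rm Po}(\mu P(w,u))$.

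Let $K,K'$ be independent and uniform on $[N]$, and fix $n$. We claim that the self-avoiding paths of at most $n$ contacts that end at $K$ and at $K'$ can be coupled with the first $n$ generations of independent backward processes from $K$ and $K'$, so that positions and delays agree with probability $1-o(1)$. In the sparse case, the laws are identical whenever the two balls of radius $n$ are disjoint trees. In the diffuse case, reveal in turn the contacts received by each vertex $v$ that has been found, as long as at most $m$ have been found. All that is known about a vertex $w$ not yet found is that it contacts none of the vertices already examined. The variables $X_{wv}$ for these $w$ are conditionally independent. By \eqref{pair}, their laws on $(0,\infty)$ are within $O(mP^*P(w,v))$ of $\mu P(w,v)G$ in total variation. Each step can therefore be coupled with the Poisson step, with error $O(mP^*)$. A contact from a vertex already found would close a cycle or join $K$ to $K'$, and this has probability $O(P^*)$ by the counting bound. Letting $N\to\infty$ and then $m\to\infty$ proves the claim.

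Consider a backward particle at $u$ whose parent is at $v$. Let $x(t;u,v)$ be the probability that there is a line of descent from it, possibly of length zero, which avoids $A$, ends at some position $w$, and has total delay at most $t-Y_w$. If $u$ is not exceptional, then $x(t;u,v)=\cT x(t;u,v)$, and the corresponding probability for a root at $u$ is $\cT_0x(t;u)$. In particular, $x$ is a $\zeta$-solution.

In both the epidemic and the backward process, the expected number of paths to a given vertex with more than $n$ steps and total delay at most $L$ is at most $C\sum_{j>n}R^jG^{*j}(L)$. This tends to zero as $n\to\infty$. The coupling thus shows that $N^{-1}B^{A,Y}(t)$ has mean within $\zeta+o(1)$ of $\|\cT_0x(t)\|_1$, and variance $o(1)$.

Finally, an individual can be infected only if it is the end of a self-avoiding path of $n$ contacts, or is within $n$ contacts of an initial infective. The expected number of the second kind is $o(N)$. By the coupling, the proportion of the first kind converges in probability to the chance that the backward process survives for $n$ generations. This proves \eqref{final}.
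\end{proof}

\subsection{Controlling the doubling time}

Lemma~\ref{LLN} covers only bounded intervals, so we must show that the epidemic does not pause for a long time at a low level. The infected set depends on the histories, and could in principle be almost closed under contacts. We exclude this by cutting time into short slices, and following each slice into the part of the network that is still unexplored.

\begin{lemma}\label{double}
There are constants $\e_0,L>0$ and a sequence $k_N=o(N)$ such that, for large $N$ and $k_N\le k\le\e_0N$,
\[
 \pr[\tau_N(k)<\infty,\ \tau_N(2k)>\tau_N(k)+L]\le C/k .
\]
In the diffuse case, or if the girth tends to infinity, we can take $k_N=1$.
\end{lemma}

\begin{proof}
Fix $M$ with $R_M:=RG(M)>1$, and call $(u,v)$ \emph{open} if $X_{uv}\le M$. Call $u$ \emph{quiet} if $\xi_u(0,\delta]=0$. Here $\delta>0$ is so small that $\mu G(\delta)\le c_e/8$, and that a quiet individual has positive probability of making a contact by age $M$. The processes $\xi_u$, taken in order of infection, are independent copies of $\xi$. Hence, except with probability $C/k$, at most $c_ek/2$ of the first $2k$ individuals infected are not quiet.

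Let $A_i$ be the set infected by time $i\delta$, and let $\Pi_i$ be the set of quiet members of $A_i\setminus A_{i-1}$. Let $\cF_i$ be generated by the infection times up to $i\delta$, the set $\Pi_i$, and the histories of the members of $A_i\setminus\Pi_i$. The members of $\Pi_i$ make no contacts by time $i\delta$. Thus, given $\cF_i$, the unrevealed histories are independent; those outside $A_i$ have their original laws, and those in $\Pi_i$ are conditioned only on being quiet. For $u\in\Pi_i$, the conditional probability that $(u,v)$ is open lies between $cP(u,v)$ and $CP(u,v)$.

Fix $n$, to be chosen below. Until then, constants depend on $n$ only where this is indicated. Take $\e_0\le\e(n)/2$, and suppose that $|A_i|<2k$. Let $\Lambda_v$ be the number of open self-avoiding paths of $n$ steps from $\Pi_i$ to $v$ that lie outside $A_i$ after their first vertex. Define
\[
 Z_i:=\#\{v\colon\Lambda_v>0\},\qquad e_i:=\sum_{u\in\Pi_i}\pr[V_1,\dots,V_n\notin A_i\mid V_0=u],
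\]
where the probability refers to the walk alone. In the diffuse case, let $b_i:=P^*|\Pi_i|$. In the sparse case, let $b_i$ be the number of members of $\Pi_i$ within distance $2n$ of a cycle of length at most $2n$. Then
\[
 \sum_v\ex(\Lambda_v\mid\cF_i)\ge cR_M^ne_i-C_nb_i .
\]
If two of the paths have the same end and their union is a tree, then they merge at some step $j$ and coincide thereafter. The other pairs contribute at most $C_nb_i$ to the second moment, by the counting bound. Hence
\[
 \sum_v\ex(\Lambda_v^2\mid\cF_i)\le C\sum_{j=0}^nR_M^{n+j}\sum_w\{P_j1_{\Pi_i}(w)\}^2+C_nb_i .
\]
Since $0\le P_j1_{\Pi_i}\le1$, Lemma~\ref{Lp} bounds the inner sum by $C(r^{pj}+\e_0^{p-1})|\Pi_i|$. Now use the inequality $1_{\{\Lambda>0\}}\ge2a\Lambda-a^2\Lambda^2$, with $a=n^2R_M^{-n}$, to obtain
\begin{equation}\label{Zmean}
 \ex(Z_i\mid\cF_i)\ge2cn^2e_i-Cn^4\Bigl\{\sum_{j=0}^nR_M^{j-n}r^{pj}+\e_0^{p-1}\Bigr\}|\Pi_i|-C_nb_i .
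\end{equation}
Put $\ell:=\lceil nM/\delta\rceil+1$. Choose $n$ large and then $\e_0$ small, so that $cc_en^2\ge2\ell+3$ and the coefficient of $|\Pi_i|$ in \eqref{Zmean} is at most $1/2$ in modulus.

Let $\sum'$ denote summation over those $i$ for which $|A_{i-1}|<k$ and $|A_i|<2k$. By Assumption~2, we can choose $k_N$ as in the statement so that $C_n\sum'b_i\le k$ for large $N$. Deleting the contacts of one individual reduces $Z_i$ by at most the number of the counted paths that pass through it. By the Efron--Stein inequality, $\var(Z_i\mid\cF_i)$ is therefore at most $n+1$ times the expected number of intersecting pairs of paths, and this is at most $C|\Pi_i|$ by the counting bound. Moreover, $Z_i$ is $\cF_{i+\ell}$-measurable, since every individual reached from $\Pi_i$ in at most $n$ open steps belongs to $A_{i+\ell-1}$. Terms of $\sum'\{Z_i-\ex(Z_i\mid\cF_i)\}$ that are at least $\ell$ apart are thus orthogonal. The sum has second moment at most $Ck$, and so it exceeds $-k$ except with probability $C/k$.

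Suppose that $\tau_N(k)<\infty$, and let $i_*$ be the first $i$ with $|A_i|\ge k$. If $|A_{i_*}|\ge2k$, there is nothing to prove. Otherwise, outside the two exceptional events above, Corollary~\ref{escape} applied to $A_{i_*}$ gives $\sum'e_i\ge c_ek/2$. Then
\[
 {\sum}'Z_i\ge(cc_en^2-3)k\ge2\ell k .
\]
An individual counted in $Z_i$ is infected during $(i\delta,i\delta+nM]$, and so is counted for at most $\ell$ values of $i$. Hence $|A_{i_*+\ell}|\ge2k$, and we can take $L:=(\ell+1)\delta$.
\end{proof}

\subsection{Main theorem}

We can now put the pieces together. The distance of the epidemic from the family of translates of the curve is
\[
 D_N:=\inf_{\sigma\in\re}\ \sup_t\bigl|N^{-1}S_N(t)-\hs(\la(t-\sigma))\bigr| .
\]

\begin{theorem}\label{main}
Suppose that Assumptions 1--3 hold, and that any $o(N)$ individuals are initially infected. Let $0<\alpha<1-\hs(\infty)$, and define $u_\alpha$ by $\hs(u_\alpha)=1-\alpha$. Then, for every $\eta>0$, as $N\to\infty$,
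\[
 \pr\Bigl[\tau_N(\alpha N)<\infty,\ \sup_u\bigl|N^{-1}S_N(\tau_N(\alpha N)+\la^{-1}u)-\hs(u_\alpha+u)\bigr|>\eta\Bigr]\to0 .
\]
\end{theorem}

\noindent{\bf Remark.}
Large outbreaks do occur. Suppose that there is one initial infective, and that the network is diffuse or has girth tending to infinity. For fixed $k$, there are then no ghosts among the first $k$ particles, with probability $1-o(1)$. Applying Lemma~\ref{double} to $k,2k,4k,\dots$, and then the theorem, shows that $\pr[\tau_N(\alpha N)<\infty]\to\pr[W>0]$.

\begin{proof}
Since $\hs$ is uniformly continuous and strictly decreasing, it is enough to show that
\[
 \pr[\tau_N(\alpha N)<\infty,\ D_N>C\eta]\to0
\]
for all small $\eta$, with $C$ independent of $\eta$. For this we may assume that $\alpha\le\e_0$ and $\eta<\alpha/(4\mu)$. Take $\zeta\le\eta$ from Lemma~\ref{rigid}, applied with $\alpha/(2\mu)$ and $\eta$. Put $k:=\lceil\zeta N/(\mu+2)\rceil$ and $\tau:=\tau_N(k)$. By a bounded number of applications of Lemma~\ref{double}, there is a constant $L_1$ such that
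\begin{equation}\label{tight}
 \pr[\tau<\infty,\ B_N(\tau+L_1)<\alpha N]\to0 .
\end{equation}

On $\{\tau<\infty\}$, let $A$ consist of the first $k$ individuals infected, with ties broken by label, and condition on their histories. The other histories keep their original joint law. For $u\notin A$, let $\tau+Y_u$ be the first time at which $u$ is contacted from $A$. Then $B_N(\tau+t)=k+B^{A,Y}(t)$ for $t\ge0$. By the law of large numbers, at most $\zeta N$ individuals are exceptional, except on an event of probability $o(1)$. Let $x=x^{A,Y}$ be the $\zeta$-solution of Lemma~\ref{LLN}.

If $\|x(L_1)\|_1<\alpha/(2\mu)$, then $\|\cT_0x(L_1)\|_1<\alpha/2$, and Lemma~\ref{LLN} gives $B_N(\tau+L_1)<\alpha N$ with conditional probability $1-o(1)$. By \eqref{tight}, this case has probability $o(1)$. In the remaining case, Lemma~\ref{rigid} and \eqref{xstar} provide $t_0$ such that
\[
 \sup_t\bigl|\,\|\cT_0x(t)\|_1-\{1-\hs(\la(t-t_0))\}\bigr|\le\mu\eta .
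\]
Also $x_*(L_1-t_0)\ge\alpha/(4\mu)$, so that $t_0$ is bounded above by a constant. There is thus a constant $L_2$ with $\hs(\la(L_2-t_0))\le\hs(\infty)+\eta$.

Apply Lemma~\ref{LLN} at the points of a fixed fine grid in $[0,L_2]$, and use monotonicity between them. With conditional probability $1-o(1)$, this gives
\[
 |N^{-1}S_N(\tau+t)-\hs(\la(t-t_0))|\le C\eta,\qquad0\le t\le L_2 .
\]
The bound extends to $t<0$, where $x(t)=0$ and $B_N(\tau+t)<k$. It extends to $t>L_2$ by monotonicity and \eqref{final}.
\end{proof}

\section{Refinements}\label{refine}

\subsection{The time shift}\label{timeshift}

Assumption~2 allows a vanishing proportion of the contacts in each generation to be wasted on short cycles. Over $\log N$ generations, these losses may delay the epidemic, although they do not alter its shape. We now bound them. Let there be one initial infective, and couple the epidemic with the forward process. Let $g$ be the girth in the sparse case, and put $g:=0$ in the diffuse case. Write
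\[
 \epsilon_N:=(P^*)^{1-1/p},\qquad\omega(t):=(e^{\la t}/N)^{1-1/p}.
\]

\begin{lemma}\label{ghosts}
For $0\le t\le\la^{-1}\log N$,
\[
 e^{-\la t}\,\ex\{B'(t)-B_N(t)\}\le C\{(1+t)\epsilon_N\theta^{(p-1)g}+\omega(t)^{p-1}\}.
\]
\end{lemma}

\begin{proof}
Every ghost is, or descends from, a particle $w$ that shares its position with another particle $w'$ born no later. Let $z$ be their last common ancestor. Suppose that $z$ is at $u$, and that $w$ is at $v$, $n\ge1$ generations and a time $s$ after $z$. If $w'$ is $m\ge0$ generations after $z$, then $m+n\ge g$.

Let $\nu_z$ be the number of points of $\xi_z$. Given $\xi_z$ and the line of $w$, the expected number of possible $w'$ is at most $C\nu_z\Gamma_n(u,v,s)$, where
\[
 \Gamma_n(u,v,s):=1_{\{u=v,\,n\ge g\}}+\sum_{m\ge\max\{1,g-n\}}R^mP_m(u,v)G^{*(m-1)}(s).
\]
The probability that there is one is thus at most $C\nu_z\Gamma_n^{p-1}$. The factor $\nu_z$ replaces the intensity of the first delay after $z$ by the finite measure $G'(ds):=\ex\{\nu\,\xi(ds)\}$. Put $H_n:=R^nG'*G^{*(n-1)}$. A particle $w$ has on average at most $Ce^{\la(t-t_w)}$ descendants by time $t$, and $\ex\sum_ze^{-\la t_z}1_{\{t_z\le t-s\}}\le C(1+t-s)$. The quantity to be estimated is therefore at most
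\begin{equation}\label{ghostsum}
 C\sum_{n\ge1}\int_0^t(1+t-s)\,e^{-\la s}\max_u\sum_vP_n(u,v)\Gamma_n(u,v,s)^{p-1}\,H_n(ds).
\end{equation}

In unnormalized $\ell^p$ norms, Lemma~\ref{Lp} gives
\begin{align*}
 \|P_n(u,\cdot)\|_{\ell^p}&\le C\{\epsilon_Nr^n+N^{1/p-1}\},\\
 \|\Gamma_n(u,\cdot,s)\|_{\ell^p}&\le Ce^{\la s/p}\{\theta^{(g-n)_+}+\omega(s)\}.
\end{align*}
By H\"older's inequality, the integrand in \eqref{ghostsum} is at most
\[
 C(1+t-s)\{\epsilon_Nr^ne^{-\la s/p}+\omega(s)e^{-\la s}\}\{\theta^{(p-1)(g-n)_+}+\omega(s)^{p-1}\}.
\]
Now $r^n\int e^{-\la s/p}H_n(ds)\le C\theta^n$, and $(1+t-s)\omega(s)^{p-1}\le C\omega(t)^{p-1}$. The terms containing $\epsilon_N$ hence sum to at most the stated bound. The measure $\sum_ne^{-\la s}H_n(ds)$ gives bounded mass to unit intervals, so that the other terms sum to at most $C\omega(t)$.
\end{proof}

\begin{theorem}\label{shift}
Suppose that Assumptions 1--3 hold, and that there is one initial infective. Suppose also that $g/\log\log N\to\infty$ in the sparse case, and that $\log(1/P^*)/\log\log N\to\infty$ in the diffuse case. Then, for every $\eta>0$,
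\[
 \pr\Bigl[W>0,\ \sup_u\bigl|N^{-1}S_N(\la^{-1}\{\log N-\log W+u\})-\hs(u)\bigr|>\eta\Bigr]\to0 .
\]
On $\{W=0\}$, we have $B_N(\infty)\le B'(\infty)<\infty$ a.s.
\end{theorem}

\begin{proof}
Take $t:=\la^{-1}\log(\delta N)$. By Lemma~\ref{ghosts}, $B_N(t)/(\delta N)-W$ tends to zero in probability, as $N\to\infty$ and then $\delta\to0$. On $\{W>0\}$, Theorem~\ref{main} therefore applies. It gives random times $\sigma_N$ such that $\sup_s|N^{-1}S_N(s)-\hs(\la(s-\sigma_N))|\to0$ in probability on this event. Taking $s=t$, we see that
\[
 \delta^{-1}\{1-\hs(\log\delta+\log N-\la\sigma_N)\}-W\to0
\]
in the same iterated sense. Since $1-\hs(u)\sim e^u$ as $u\to-\infty$, this forces $\log N-\la\sigma_N-\log W\to0$ in probability on $\{W>0\}$.
\end{proof}

\noindent{\bf Remark.}
In the sparse case, let $\xi$ consist of $d$ independent points with law $G$. The infection times then have the law of the distances in first passage percolation with edge weight law $G$. Theorem~\ref{shift} shows that the distance $T_N$ from any given vertex to a uniformly chosen one satisfies
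\[
 \pr[\la T_N-\log N>x]\to\ex\exp\{-W\hW e^x\},
\]
with $W$ and $\hW$ independent. Bhamidi, van der Hofstad \& Hooghiemstra~(2017) proved a limit of this form for the configuration model. It thus also holds, for example, on the Ramanujan graphs of Lubotzky, Phillips \& Sarnak~(1988), whose girth is of order $\log N$.

\subsection{A layered model}

We now drop Assumption~3, and show that its threshold cannot be improved.

\begin{theorem}\label{sharp}
Suppose that Assumption~1 holds, and that $\rho\in(0,1)$ satisfies $h_d(\rho)<m_*$. In the sparse case, suppose also that $\rho=2\sqrt{a(d-a)}/d$ for a divisor $a$ of $d$ with $4\le a\le d/3$. Then there are $\e>0$ and a sequence of networks of sizes $N\to\infty$, satisfying Assumption~2 and $\rho_N\le\rho$, such that the epidemic started by a suitable single individual has
\[
 \pr[B_N(\infty)\ge\e N,\ D_N\ge\e]\ge\e .
\]
\end{theorem}

\noindent{\bf Remark.}
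For first passage percolation with exponential weights and $d=12$, we have $m_*=10/11$, whereas $a=4$ gives $h_d(\rho)=\frac25\log2$. There are thus $12$-regular expanders that converge locally to the tree, but do not have the epidemic curve of the $12$-regular Ramanujan graphs.

\begin{proof}
The network will consist of levels of geometrically increasing size. We choose the sizes so that the infection reaches a positive density a bounded number of levels before the largest one, and show that it then crosses the remaining levels too slowly to follow the curve.

In the sparse case, put $q:=a/d$. In the diffuse case, choose $q<1/2$ such that $2\sqrt{q(1-q)}<\rho$ and $h_d(2\sqrt{q(1-q)})<m_*$. With $b:=\log\{(1-q)/q\}$, we then have, in both cases,
\begin{equation}\label{sub}
 (1-2q)b/(1-2/d)<m_* .
\end{equation}

\smallskip\noindent\emph{Step 1: an ideal process.}
Give each particle $y$ of the forward process a level $k_y\in\mathbb Z$, starting from $0$. In the diffuse case, the steps are independently $+1$ and $-1$, with probabilities $1-q$ and $q$. In the sparse case, run the process on the $d$-regular tree, in which each vertex of level $k$ has $d-a$ neighbours of level $k+1$ and $a$ of level $k-1$. Let $\Gamma(k,t)$ be the mean number of particles of level $k$ born by time $t$. For $s>0$ and $\beta\ge0$, put
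\[
 \Sigma(s,\beta):=\ex\sum_ye^{-st_y+\beta k_y},\qquad\text{so that}\qquad
 \sum_ke^{\beta k}\Gamma(k,t)\le\Sigma(s,\beta)e^{st}.
\]
By \eqref{rec}, the moment generating function at $\beta$ of the level of $V_n$ is of exact order $\Lambda(\beta)^n$, where $\Lambda(\beta)$ is the largest root of
\[
 (1-1/d)\Lambda+1/(d\Lambda)=(1-q)e^\beta+qe^{-\beta}.
\]
Hence $\Sigma(s,\beta)<\infty$ if and only if $\Psi(s,\beta):=R\hG(s)\Lambda(\beta)<1$.

We have $\Psi(\la,0)=1$ and $\Lambda'(0)=(1-2q)/(1-2/d)$. By \eqref{sub}, $\Psi(v\la,(v-1)b)$ has negative derivative at $v=1$. Fix $p\in(1,2)$ so that it is less than $1$ for $1<v\le p$. For small $\beta>0$, put $\gamma:=b+\beta$, and define $s_0>\la$ by $\Psi(s_0,\beta)=1$. Taking $v=\gamma/b$ shows that $s_0/\gamma<\la/b$. Since $s_0\to\la$ as $\beta\to0$, we can fix $\e_1>0$, then $\beta\in(0,b)$, and then $s,s'$ with $\la<s<s_0<s'$, so that
\begin{equation}\label{consts}
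\begin{gathered}
 \Sigma(2s,2\beta),\quad\Sigma(ps,p\beta),\quad\Sigma(ps-\e_1,\beta+(p-1)\gamma)\quad\text{are finite},\\
 s'/\gamma<\la/b,\qquad s'-s<\beta\e_1/(4b).
\end{gathered}
\end{equation}
Note that $\Sigma(s',\beta)$ and $\Sigma(s,0)$ are also finite.

\smallskip\noindent\emph{Step 2: choosing a place and a time.}
The function $\Gamma(k,t)e^{\beta k-st}$ is unbounded. To see this, choose $\sigma$ with $Re^\beta\hG(\sigma)\le1/e$. Since $G^{*n}(t)\le e^{\sigma t}\hG(\sigma)^n$, generations beyond $\sigma t$ contribute $O(1)$ to $\sum_ke^{\beta k}\Gamma(k,t)$. If the function were bounded, this sum would thus be $O((1+t)e^{st})$, and $\Sigma(s_0,\beta)$ would be finite, which it is not.

Let $(k_0,t_0)$ maximize the function over $\mathbb Z\times[0,T]$, and let $M$ be the maximum. As $T\to\infty$, both $M$ and $t_0$ tend to infinity, and we always take them to be large. Put $\Gamma_0:=\Gamma(k_0,t_0)=Me^{st_0-\beta k_0}$. Then
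\begin{equation}\label{envelope}
 \Gamma(k,t)\le C\Gamma_0e^{-\beta(k-k_0)}\max\{e^{s(t-t_0)},e^{s'(t-t_0)}\}\qquad\text{for all }k,t.
\end{equation}
For $t\le t_0$, this is the definition of $M$. For $t>t_0$, decompose each line at its first particle born after $t_0$. The mean number of such particles at level $k'$ is at most $C\Gamma_0e^{-\beta(k'-k_0)}$, and their descendants are controlled by $\Sigma(s',\beta)<\infty$.

Since $M\ge1$ and $\Gamma_0\le Ce^{\la t_0}$, we have $k_0>0$. The third sum in \eqref{consts} gives $1\le M\le C\exp\{(p-1)(st_0-\gamma k_0)-\e_1t_0\}$. Hence
\begin{equation}\label{large}
 \Gamma_0e^{-bk_0}\ge e^{st_0-\gamma k_0}\ge e^{\e_1t_0}.
\end{equation}

\smallskip\noindent\emph{Step 3: the network.}
Let $\eta\in(0,1)$ be small and $j$ be large; the constants below do not depend on $\eta$, $j$ or $t_0$. The levels are indexed by $-m\le k\le K$, where $m:=\lfloor\e_1t_0/(2b)\rfloor$ and $K:=k_0+j$. Put $\bar n_k:=\eta^{-1}\Gamma_0e^{b(k-k_0)}$. By \eqref{consts} and \eqref{large}, $\bar n_{-m}\ge e^{\e_1t_0/2}$, and
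\[
 \Delta:=e^{(s'-s)t_0}(e^{-\beta m}+1/\bar n_{-m})\to0\qquad\text{as }t_0\to\infty .
\]

In the diffuse case, level $k$ has $n_k:=\lceil\bar n_k\rceil$ members. Between levels $k$ and $k+1$, set $P(u,v):=(1-q)\bar n_k/(n_kn_{k+1})$. Spread the rest of each row evenly over its own level. From a level $k$ with $-m<k<K$, a step is then \emph{flat}, meaning that it stays within the level, with probability at most $1/n_k$. Otherwise it has the ideal law.

In the sparse case, $e^b$ is an integer, and we choose even sizes $n_k\in[\bar n_k,2\bar n_k]$ with $n_{k+1}=e^bn_k$. Join levels $k$ and $k+1$ by a bipartite graph with degrees $d-a$ and $a$. Put an $a$-regular graph on level $-m$, and a $(d-a)$-regular graph on level $K$. Choose all these graphs independently and uniformly among simple graphs. We use two known facts. In such a graph on order $n$ vertices, given that $o(n)$ specified edges are present, any other specified edge is present with probability $O(1/n)$ (McKay~1981). With probability tending to $1$, the second adjacency eigenvalue of the graph on level $K$ is at most $2\sqrt{d-a}\le\sqrt{a(d-a)}$ (Friedman~2008). By the first fact, the mean number of cycles of any fixed length is $O(\log N)$.

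In both cases, the blocks of $P$ between consecutive levels have norm at most $\sqrt{q(1-q)}$. The same bound holds for the block on level $-m$, and for the quadratic form of the block on level $K$ on functions that sum to zero there. By the minimax principle, $\rho_N\le2\sqrt{q(1-q)}$, apart from an additional $1/n_{-m}$ in the diffuse case. Thus $\rho_N\le\rho$, with probability tending to $1$. Note that $N$ is of exact order $\eta^{-1}\Gamma_0e^{bj}$. We start the epidemic with one individual of level $0$.

\smallskip\noindent\emph{Step 4: many are infected by time $t_0$.}
Let $Z$ be the number of ideal particles of level $k_0$ born by time $t_0$, so that $\ex Z=\Gamma_0$. Splitting pairs at their last common ancestor $z$, and using \eqref{envelope}, gives
\[
 \ex Z^2\le C\,\ex\sum_z\{\Gamma_0e^{-st_z+\beta k_z}\}^2=C\Gamma_0^2\Sigma(2s,2\beta).
\]
Hence $\pr[Z\ge\Gamma_0/2]\ge c$, by the Paley--Zygmund inequality.

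Suppress all contacts other than those between consecutive levels strictly between $-m$ and $K$. This can only reduce $B_N(t_0)$. The resulting epidemic is obtained from the ideal process by cutting the lines that reach $-m$ or $K$, or in which a step is replaced by a flat one, and then removing ghosts. We bound the mean number of the $Z$ particles that are lost. By \eqref{envelope}, those whose lines visit $K$ contribute at most
\[
 \ex\sum_y\Gamma(K,t_0-t_y)\le C\Gamma_0e^{-\beta j}\Sigma(s,0).
\]
For those whose lines visit $-m$ or have a flat step, use the weights $e^{-s't_y+\beta k_y}$ and split the line at that point. They contribute at most
\[
 Ce^{s't_0-\beta k_0}\{e^{-\beta m}\Sigma(s',0)+\Sigma(s',\beta)/n_{-m}\}\Sigma(s',\beta)\le C\Gamma_0\Delta .
\]

It remains to count ghosts. Each is, or descends from, a particle $w$ that shares its position with a particle $w'$ born no later, all other positions on their two lines being distinct. With probability $1-o(1)$, no generation beyond $t_0^2$ appears by time $t_0$. On this event, given the genealogy, times and levels, such a coincidence between specified particles $w,w'$ of level $k$ has probability at most $C/n_k$. This is immediate in the diffuse case. In the sparse case, the coincidence requires one further specified edge, given at most $2t_0^2$ others.

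Fix $w$ with $t_w\le t_0$, and a proper ancestor $z$. Given $\xi_z$ and the line of $w$, the mean number of possible $w'$ whose last common ancestor with $w$ is $z$ is at most $C\nu_zMe^{s(t_w-t_z)-\beta(k_w-k_z)}$. Divide by $n_{k_w}$ and use $\min\{1,x\}\le x^{p-1}$. The probability of a coincidence is then at most
\[
 C\nu_z\bigl\{\eta\,e^{-st_z+\beta k_z}\,e^{-s(t_0-t_w)+\gamma(k_0-k_w)}\bigr\}^{p-1}.
\]
Suppose that a descendant of $w$, with delay $t$ and displacement $k$ from $w$, is counted in $Z$. Then $k_0-k_w=k$ and $t_0-t_w\ge t$. For given $z$, the mean number of $w$ satisfying these constraints, weighted by $\nu_z$, is at most $C\Gamma_0e^{-st_z+\beta k_z}e^{-st+\beta k}$, again by \eqref{envelope}. Summing over $z$ and over the descendants of $w$, the mean number of ghosts counted in $Z$ is at most
\[
 C\eta^{p-1}\Gamma_0\,\Sigma(ps,p\beta)\,\Sigma(ps,\beta+(p-1)\gamma).
\]

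The total mean loss is thus at most $C\Gamma_0(\eta^{p-1}+e^{-\beta j}+\Delta)$. We now fix $\eta$ small enough. By Markov's inequality, there are $c_1,c_2>0$ such that, for all large $j$ and then all large $t_0$,
\begin{equation}\label{early}
 \pr[N^{-1}B_N(t_0)\ge2c_1e^{-bj}]\ge\pr[B_N(t_0)\ge\Gamma_0/4]\ge c_2 .
\end{equation}

\smallskip\noindent\emph{Step 5: the subsequent growth is too slow.}
Consider the full forward process on the network. Let $\Gamma'(k,t)$ be the mean number of its particles of level $k$, born by time $t$, that have no proper ancestor in level $K$. Then
\[
 \Gamma'(k,t)\le\Gamma(k,t)+C(e^{-\beta m}+1/n_{-m})e^{s't-\beta k}.
\]
To see this, split a line that is not ideal at its last visit to $-m$, or, if there is none, at its first flat step. Later flat steps do no harm, since $(1-q)e^\beta+qe^{-\beta}\ge1$. Because $\Delta\to0$, it follows that $\Gamma'$ also satisfies \eqref{envelope}.

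Let $L>0$ and $i:=\lfloor\sqrt j\rfloor$. Since $s>\la$, the mean number of particles born by time $t_0+L$ in levels above $K-i$ is at most
\[
 \sum_{k>K-i}\Gamma'(k,t_0+L)+C\int_0^{t_0+L}e^{\la(t_0+L-t)}\,\Gamma'(K,dt)\le C\Gamma_0e^{s'L-\beta(j-i)}.
\]
The other levels contain at most $Ce^{-bi}N$ individuals. By \eqref{consts}, we can take $L:=c_3j$, with $b/\la<c_3<\gamma/s'$. Then
\begin{equation}\label{late}
 N^{-1}\ex B_N(t_0+L)\le C\{e^{-bi}+e^{s'L-\gamma j+\beta i}\},
\end{equation}
and the right hand side tends to zero as $j\to\infty$.

Put $\e_j:=c_1e^{-bj}$. Suppose that $N^{-1}B_N(t_0)\ge2\e_j$ and $D_N<\e_j$. Since $1-\hs(u)\le e^u$, an approximating translate must have $\la(t_0-\sigma)\ge\log\e_j$. Hence
\[
 N^{-1}B_N(t_0+L)\ge1-\hs(\log\e_j+\la L)-\e_j .
\]
As $j\to\infty$, the right hand side tends to $1-\hs(\infty)>0$, because $\la c_3>b$. By \eqref{late}, we can fix $j$ so large that this event has probability less than $c_2/2$. It follows from \eqref{early} that
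\[
 \pr[B_N(\infty)\ge\e_jN,\ D_N\ge\e_j]\ge c_2/2
\]
for all large $t_0$. Letting $t_0\to\infty$ completes the proof in the diffuse case. In the sparse case, this probability is averaged over the graph. There is therefore a sequence of realizations that satisfy Assumption~2 and $\rho_N\le\rho$, and for which the probability is at least $c_2/4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGV} M. Ab\'ert, Y. Glasner \& B. Vir\'ag (2016). The measurable Kesten theorem. \emph{Ann. Probab.} {\bf 44}.

\bibitem{ABHS} Y. Alimohammadi, C. Borgs, R. van der Hofstad \& A. Saberi. Epidemic forecasting on networks: bridging local samples with global outcomes. \emph{Oper. Res.}, doi:10.1287/opre.2023.0524.

\bibitem{ABS} Y. Alimohammadi, C. Borgs \& A. Saberi (2023). Locality of random digraphs on expanders. \emph{Ann. Probab.} {\bf 51}.

\bibitem{AlBS} N. Alon, I. Benjamini \& A. Stacey (2004). Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} {\bf 32}.

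\bibitem{BD} F. Ball \& P. Donnelly (1995). Strong approximations for epidemic models. \emph{Stoch. Proc. Appl.} {\bf 55}.

\bibitem{BaR} A. D. Barbour \& G. Reinert (2013). Approximating the epidemic curve. \emph{Electron. J. Probab.} {\bf 18}.

\bibitem{BHH} S. Bhamidi, R. van der Hofstad \& G. Hooghiemstra (2017). Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} {\bf 45}.

\bibitem{BHK} S. Bhamidi, R. van der Hofstad \& J. Komj\'athy (2014). The front of the epidemic spread and first passage percolation. \emph{J. Appl. Probab.} {\bf 51A}.

\bibitem{DK} P. S. Dey \& D. Kim (2026). Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234.

\bibitem{Di} O. Diekmann (1977). Limiting behaviour in an epidemic model. \emph{Nonlinear Anal.} {\bf 1}.

\bibitem{Fr} J. Friedman (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} {\bf 195}.

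\bibitem{GMM} S. Gou\"ezel, F. Math\'eus \& F. Maucourant (2015). Sharp lower bounds for the asymptotic entropy of symmetric random walks. \emph{Groups Geom. Dyn.} {\bf 9}.

\bibitem{JLW} S. Janson, M. Luczak \& P. Windridge (2014). Law of large numbers for the SIR epidemic on a random graph with given degrees. \emph{Random Structures Algorithms} {\bf 45}.

\bibitem{KN} B. Karrer \& M. E. J. Newman (2010). Message passing approach for general epidemic models. \emph{Phys. Rev. E} {\bf 82}.

\bibitem{Ke} D. Keliger (2022). Universality of SIS epidemics starting from small initial conditions. arXiv:2204.02092.

\bibitem{KMK} W. O. Kermack \& A. G. McKendrick (1927). A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London A} {\bf 115}.

\bibitem{KLS} M. Krivelevich, E. Lubetzky \& B. Sudakov (2020). Asymptotics in percolation on high-girth expanders. \emph{Random Structures Algorithms} {\bf 56}.

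\bibitem{LPS} A. Lubotzky, R. Phillips \& P. Sarnak (1988). Ramanujan graphs. \emph{Combinatorica} {\bf 8}.

\bibitem{McK} B. D. McKay (1981). Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} {\bf 33}.

\bibitem{MHZ} M. Milewska, R. van der Hofstad \& B. Zwart (2025). SIR on locally converging dynamic random graphs. arXiv:2501.09623.

\bibitem{Ne} O. Nerman (1981). On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. verw. Gebiete} {\bf 57}.

\bibitem{Th} H. Thorisson (2000). \emph{Coupling, Stationarity, and Regeneration}. Springer, New York.

\bibitem{Vo} E. Volz (2008). SIR dynamics in random networks with heterogeneous connectivity. \emph{J. Math. Biol.} {\bf 56}.

\end{thebibliography}

\end{document}
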